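# Fractional Supersymmetry and Infinite Dimensional Lie Algebras beyond $\mathfrak{sl}(N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fractional supersymmetry associates with a simple Lie algebra $\mathfrak g$ an infinite dimensional algebra, with a centerless Virasoro algebra along each root and a copy of $\mathfrak g$ on each concentric circle of its weight diagram. A differential realization was known only for $\mathfrak{sl}(N)$. Here the algebra is shown to exist for every $\mathfrak g$, and to give an $F$-Lie algebra for every dominant weight and every $F$. It is proved that this structure can be realized by operators of bounded order in finitely many variables if and only if $\mathfrak g=\mathfrak{sl}(N)$. For the series $B,C,D$ and for $E_6,E_7$, explicit vector fields on a torus realize all the Virasoro algebras and all the odd circles. No monomial realization does better.

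## 1. Introduction

The no-go theorems on space-time symmetries [1] concern Lie algebras and superalgebras. Fractional supersymmetry (FSUSY) lies outside their scope, since it writes the translations as $F$-fold symmetric products of new charges.

Rausch de Traubenberg and Slupinski formalized this idea in [2]. They also defined, by generators and relations, an algebra $V(\mathfrak g)$ meant to extend $\mathfrak g$ as the Virasoro algebra extends $\mathfrak{sl}(2)$. Using the differential operators of [3], Rausch de Traubenberg [4] constructed a version of it for $\mathfrak{sl}(N)$, with two Virasoro algebras per positive root. He worked out the $F$-Lie algebra for the vector representation of $\mathfrak{sl}(3)$, and left the other series open.

The closest later result that I know is [5]. If each simple root generator is required to be one monomial times a Cartan vector field, then only $\mathfrak{sl}(N)$ and its affine extension occur. This leaves room for sums of monomials in more variables, for other coefficient functions, and for matrix or higher order operators. The present paper treats these possibilities, for all simple Lie algebras. The results are stated in Section 4.1.

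## 2. $F$-Lie algebras

Only two graded sectors are needed. An $F$-Lie algebra $B\oplus A_1$, with $F\ge2$, consists of:

1. a Lie algebra $B$;
2. a representation $A_1$ of $B$;
3. an equivariant map $\{\cdots\}:\mathcal S^F(A_1)\to B$ such that $\sum_{i=0}^F[y_i,\{y_0,\dots,\widehat{y_i},\dots,y_F\}]=0$.

Let $V$ be a Lie algebra and $\mathcal S^F(\mathcal D')\to\mathcal D$ a map of $V$-modules. Then $(V\ltimes\mathcal D)\oplus\mathcal D'$ is an $F$-Lie algebra, with $\mathcal D$ abelian and acting trivially on $\mathcal D'$. Indeed every term of the last identity vanishes [2, Example 5].

## 3. Fractional supersymmetry

Let $\mathfrak g$ be a complex simple Lie algebra, with Cartan subalgebra $\mathfrak h$, roots $\Phi$ and simply connected group $G$. Fix a Chevalley basis, so that
$$[e_\alpha,e_{-\alpha}]=h_\alpha,\qquad [e_\alpha,e_\beta]=N_{\alpha\beta}\,e_{\alpha+\beta}\quad(\beta\ne-\alpha).$$
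A generator labelled by a vector which is not a root is understood to be zero. The irreducible module of highest weight $\lambda$ is denoted $\mathcal D_\lambda$.

Given a dominant integral weight $\mu$, the problem is to find a suitable $V\supset\mathfrak g$, with modules $\hat{\mathcal D}_\mu\supset\mathcal D_\mu$ and $\hat{\mathcal D}_{\mu/F}\supset\mathcal D_{\mu/F}$, and an equivariant surjection
$$\mathcal S^F(\hat{\mathcal D}_{\mu/F})\longrightarrow\hat{\mathcal D}_\mu,\qquad |\mu/F\rangle^{\otimes F}\longmapsto|\mu\rangle. \tag{1}$$

Two classical facts will be used [6].

* A non-zero weight $\omega$ is *minuscule* if $\omega(h_\alpha)\in\{0,\pm1\}$ for all $\alpha$. Such a weight exists exactly when $\mathfrak g\ne G_2,F_4,E_8$.
* A non-zero invariant symmetric cubic form exists exactly when $\mathfrak g\cong\mathfrak{sl}(N)$ with $N\geq3$.

## 4. Fractional supersymmetry and simple Lie algebras

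### 4.1 The partial Lie algebra

The following definition contains the structures of both [2] and [4]. A *radial system* in a Lie algebra consists of:

* a finite dimensional abelian subalgebra $\mathfrak t\supset\mathfrak h$;
* for each $\alpha\in\Phi$, a finite non-empty set $T_\alpha\subset\mathfrak t^*$ of forms restricting to $\alpha$ on $\mathfrak h$;
* generators $X^t_n$ ($t\in T_\alpha$, $n\in\mathbb Z$), where $a_t:=X_0^t$ is a non-zero element of $\mathfrak t$.

For $H\in\mathfrak t$, and for $t,s$ in the same $T_\alpha$, they are required to satisfy
$$[H,X_n^t]=n\,t(H)X^t_n,\qquad [X^t_n,X^s_m]=\delta_{ts}(n-m)X^t_{n+m}. \tag{2}$$
No $X_n^t$ vanishes, because $[X^t_n,X^t_{-n}]=2na_t$. Comparing the two relations then gives
$$s(a_t)=-\delta_{ts}\qquad(t,s\in T_\alpha). \tag{3}$$

The elements $L_n^\alpha=\sum_{t\in T_\alpha}X_n^t$ have weight $n\alpha$ and span a centerless Virasoro algebra. This is the radial symmetry. The system is *strict* if every $T_\alpha$ has one element.

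For $n\ne0$, we say that *the circle $n$ closes* if, for all roots,
$$[L^\alpha_n,L^{-\alpha}_n]\in\mathbb C^*h_\alpha,\qquad [L^\alpha_n,L^\beta_n]\in\mathbb C\,L_n^{\alpha+\beta}\quad(\beta\neq-\alpha). \tag{4}$$
The constants may depend on $n$ in any way. When (4) holds, $\mathfrak h$ and the $L_n^\alpha$ span a copy of $\mathfrak g$, which is the concentric symmetry. To see this, note that the radical of their span is $\mathfrak h$-stable and contains no $L_n^\alpha$, since each of these lies in an $\mathfrak{sl}(2)$. So the radical lies in $\mathfrak h$, is annihilated by all roots, and vanishes.

The two earlier structures are strict, with all circles closed. That of [4] is
$$L_n^{ij}=(x_i/x_j)^n\,x_j\partial_j\qquad(1\le i\ne j\le N). \tag{5}$$
That of [2] has $\mathfrak t=\mathfrak h$. It is defined by (2) together with
$$\begin{gathered}L_0^\alpha=-\tfrac12h_\alpha,\qquad L_n^{-\alpha}=-L^\alpha_{-n},\\ [L_n^\alpha,L_n^{-\alpha}]=nh_\alpha,\qquad[L_n^\alpha,L_n^\beta]=nN_{\alpha\beta}L_n^{\alpha+\beta}\qquad(n>0).\end{gathered}\tag{6}$$
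Let $V(\mathfrak g)$ be the Lie algebra presented by these relations. (In [2] this symbol denotes its enveloping algebra.)

A radial system is *local* if its generators, including $\mathfrak t$, are of one of two kinds:

* matrix differential operators of uniformly bounded order, with smooth coefficients, on a finite dimensional manifold;
* smooth functions on a finite dimensional Poisson manifold.

It is *monomial* if $\mathfrak t=\langle x_i\partial_i\rangle$ on a torus and, as in (5),
$$X_n^t=(\lambda_t\,x^t)^n\,a_t,\qquad\lambda_t\in\mathbb C^*, \tag{7}$$
where $x^t$ is the monomial of weight $t$.

**Theorem.**

**(a)** *For every $\mathfrak g$, the partial Lie algebra (6) embeds in $V(\mathfrak g)$. This algebra has a faithful realization by formal vector fields in countably many variables.*

**(b)** *A local radial system with all circles closed exists if and only if $\mathfrak g\cong\mathfrak{sl}(N)$. For any other $\mathfrak g$ and any local system, there is an integer $n_0\geq1$ such that no circle $n\in n_0\mathbb Z$ closes. The particular relations (6) have no non-zero local realization if $\operatorname{rank}\mathfrak g\ge2$.*

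**(c)** *For $B_r$ $(r\ge2)$, $C_r$ $(r\ge3)$, $D_r$ $(r\ge4)$, $E_6$ and $E_7$, there is a monomial system whose closed circles are exactly the odd ones. In every monomial system for these algebras, the closed circles lie among the odd multiples of one integer. For $G_2,F_4,E_8$, no circle of a monomial system closes.*

**(d)** *For every $\mathfrak g$, there is a strict system of rational vector fields on $G$ in which the circles $\pm1$ close.*

**(e)** *Let $V$ be $V(\mathfrak g)$, or the algebra generated by (5), or by a system constructed in (c) or (d). For every dominant integral $\mu$ and every $F$, problem (1) has a solution. Except for $V(\mathfrak g)$, the modules consist of algebraic functions of finitely many variables.*

### 4.2 The algebra $V(\mathfrak g)$

One has to show that (2) and (6) force no linear relation among the generators. The proof adapts the Birkhoff–Witt argument to the partially commutative words of Cartier and Foata [7]. See [8] for general theorems of this type.

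Let $P$ be the vector space with the following basis of *letters*: a basis of $\mathfrak h$, and the $L_n^\alpha$ with $\alpha\in\Phi$, $n>0$. There are two kinds of *blocks* of letters.

* A circle consists of the basis of $\mathfrak h$ and the $L_n^\alpha$ with $n$ fixed. Its span is isomorphic to $\mathfrak g$, through $e_\alpha\mapsto L_n^\alpha/n$ and $H\mapsto H/n$.
* A line consists of the basis of $\mathfrak h$ and the $L_n^{\pm\alpha}$ with $\alpha$ fixed. Its span is the direct sum of a centerless Virasoro algebra and $\ker\alpha$.

Each block thus spans a Lie algebra, and the brackets agree on intersections. Call two distinct letters *linked* if they share a block. Three pairwise linked letters always share a block, because cells of a rectangular array which pairwise share a row or a column all lie in one row or one column.

The enveloping algebra $U$ of $V(\mathfrak g)$ is the quotient of the tensor algebra $T(P)$ by the relations $xy-yx=[x,y]$, for linked $x,y$. Call two words equivalent if they differ by exchanges of adjacent linked letters, and choose one *standard word* in each class.

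**Lemma 1.** *The standard words form a basis of $U$.*

*Proof.* They span $U$, by induction on length. For independence it suffices to construct a linear map $\sigma:T(P)\to T(P)$ which fixes the standard words and satisfies
$$\sigma(uxyv)=\sigma(uyxv)+\sigma(u[x,y]v)\qquad(x,y\text{ linked}). \tag{8}$$

Match the letters of a word with those of its standard word, keeping equal letters in order. An *inversion* is a pair which occurs in opposite orders in the two words. Such a pair must have been exchanged at some stage, so it is linked. A non-standard word has an adjacent inversion. Use (8) at that place to define $\sigma$, by induction first on length and then on the number of inversions.

The result does not depend on the inversion chosen. For two disjoint pairs, performing both exchanges in either order gives the same value, since (8) holds for shorter words. For two overlapping pairs, the word is $uxyzv$ with all three pairs inverted, so $x,y,z$ lie in one block. By (8) for shorter words, the two ways of reaching $uzyxv$ differ by
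$$\sigma\Big(u\big([[x,y],z]+[y,[x,z]]+[[y,z],x]\big)v\Big).$$
This vanishes by the Jacobi identity of that block.

Finally (8) holds for every linked pair, because the pair is inverted in exactly one of $uxyv$ and $uyxv$. ∎

Single letters are standard, so $P$ embeds in $V(\mathfrak g)$. The dual $U^*$, with the product dual to the coproduct, is an algebra of formal power series in countably many variables. The algebra $V(\mathfrak g)$ acts faithfully on it by the derivations $(X\varphi)(u)=\varphi(uX)$. This proves (a).

For $\beta\ne\pm\alpha$, every word in $L_1^\alpha$ and $L_2^\beta$ is standard. So in rank at least two, $V(\mathfrak g)$ contains a free Lie algebra on two generators.

### 4.3 Differential realizations

#### 4.3.1 Two constructions

Let $\omega$ be a dominant minuscule weight. The weights $\nu$ of $\mathcal D_\omega$ have multiplicity one. Choose a weight basis $x_\nu$ of a lattice stable under the $e_\alpha$. Then $e_\alpha x_\nu=\varepsilon_{\alpha,\nu}x_{\nu+\alpha}$ if $\nu(h_\alpha)=-1$, and $e_\alpha x_\nu=0$ otherwise. The integers $\varepsilon_{\alpha,\nu}$ are signs, since $\varepsilon_{\alpha,\nu}\varepsilon_{-\alpha,\nu+\alpha}=1$.

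Regard the $x_\nu$ as variables and put
$$H=\sum_\nu\nu(H)\,x_\nu\partial_\nu,\qquad L_n^\alpha=\sum_{\nu(h_\alpha)=-1}\Big(\varepsilon_{\alpha,\nu}\frac{x_{\nu+\alpha}}{x_\nu}\Big)^n x_\nu\partial_\nu. \tag{9}$$
The summands of $L_n^\alpha$ involve disjoint pairs of variables, and each satisfies the Virasoro relations. Hence (9) is a monomial radial system, in general not strict.

For odd $n$, the change of variables $y_\nu=x_\nu^n$ gives
$$\tfrac1nL_n^\alpha=\sum_{\nu(h_\alpha)=-1}\varepsilon_{\alpha,\nu}\,y_{\nu+\alpha}\frac{\partial}{\partial y_\nu}.$$
This is the linear action of $e_\alpha$, so every odd circle closes. The number of variables can be taken to be $2^r$ for $B_r$, $2r$ for $C_r$ and $D_r$, $27$ for $E_6$ and $56$ for $E_7$. For the vector representation of $\mathfrak{sl}(N)$ all the signs can be taken positive. One then recovers (5), and the even circles close too.

The second construction is the classical second prolongation of vector fields on a line, applied to each root. Let $\mathfrak g$ act on $\mathbb C[G]$ by right translations. For $\alpha>0$, choose an extremal weight vector $p\in\mathbb C[G]$ whose weight takes the value $1$ on $h_\alpha$. Then $y=p/(e_{-\alpha}p)$ has weight $\alpha$, with $e_\alpha y=-y^2$ and $e_{-\alpha}y=1$. Put
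$$L_n^\alpha=\frac{y^n}{2}\Big((n^2-1)h_\alpha+n(n+1)y^{-1}e_\alpha-n(n-1)y\,e_{-\alpha}\Big),\qquad L_n^{-\alpha}=-L_{-n}^\alpha. \tag{10}$$

Identify $e_\alpha,\ h_\alpha,\ e_{-\alpha}$ with $-z^2\partial_z,\ 2z\partial_z,\ \partial_z$. Let $Jv$ be the second order Taylor polynomial at $z=y$ of the field $v(z)\partial_z$. Then $L_n^\alpha=J(-z^{n+1})$. Since $\partial_yJv=\frac12v'''(y)(z-y)^2$, the bracket on $G$ of $Jv$ and $Jw$ is
$$[Jv,Jw]_{\mathfrak{sl}(2)}+\tfrac12(vw'''-wv''')(y)\,(z-y)^2=J(vw'-wv').$$
So (10) satisfies the Virasoro relations. It has the required weights, and $L_1^{\pm\alpha}=e_{\pm\alpha}$. This proves (d).

#### 4.3.2 Monomial generators

Let $\mathfrak W$ be the Lie algebra spanned by symbols $x^ta$, with $t\in\mathfrak t^*$ and linear in $a\in\mathfrak t$, with bracket
$$[x^ta,x^sb]=x^{t+s}\big(s(a)\,b-t(b)\,a\big).$$
Fix sets $T_\alpha$ and vectors $a_t$ as in Section 4.1, satisfying (3). A family $c=(c_t)$ of non-zero numbers is called *admissible* if the elements
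$$E_\alpha=\sum_{t\in T_\alpha}c_t\,x^ta_t$$
satisfy the closure conditions (4).

**Lemma 2.** *Suppose that an admissible family exists. Then:*

1. *$s(a_t)$ is an integer for all $s,t\in\bigcup_\alpha T_\alpha$;*
2. *$\mathfrak g$ has a minuscule weight;*
3. *if $\mathfrak g\not\cong\mathfrak{sl}(N)$, there is a product $\zeta(c)$ of integer powers of the $c_t$ which equals $-1$ for every admissible $c$.*

The first three steps below are modelled on Demazure's roots and Cox's coordinates for toric varieties [9], although no toric variety is given here.

*Proof.* Rescale each $E_\alpha$ so that $e_\alpha\mapsto E_\alpha$ is an embedding of $\mathfrak g$ which is the identity on $\mathfrak h$.

*Step 1: for all $s,t$, either $s(a_t)\in\mathbb N=\{0,1,\dots\}$ or $a_s=a_t$.*

Let $t\in T_\alpha$, $Z=c_tx^ta_t$ and $Y=E_\alpha-Z$. By (3),
$$[Z,Y]=0,\qquad [a_t,Z]=-Z,\qquad [a_t,Y]=0.$$
Let $\mathfrak N\subset\mathfrak W$ be the space of elements killed by a power of $\operatorname{ad}Z$. It is graded by the exponents of $x$, and is stable under $a_t$, $Y$ and $Z$.

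On $\mathfrak W/\mathfrak N$, the map $\operatorname{ad}Z$ is injective and lowers the eigenvalues of $\operatorname{ad}a_t$ by one, while $\operatorname{ad}Y$ preserves them. Looking at a component whose eigenvalue has least real part shows that $\operatorname{ad}E_\alpha$ is injective on the quotient. But a power of $\operatorname{ad}E_\alpha$ kills every $E_\beta$. Therefore every $E_\beta$, and so every $x^sa_s$, lies in $\mathfrak N$.

Put $m=s(a_t)$ and $q=t(a_s)$. Induction on $k$ gives, as in [5],
$$(\operatorname{ad}x^ta_t)^k(x^sa_s)=\prod_{j=0}^{k-2}(m-j)\;x^{s+kt}\big((m-k+1)a_s-kq\,a_t\big).$$
If $m\notin\mathbb N$, it follows that $(m-k+1)a_s=kq\,a_t$ for some $k\ge1$, and that $q\ne0$. Applying $t$ gives $m=-1$, so $a_s=-qa_t$. Applying $s$ then gives $q=-1$. This proves the claim, and with it assertion 1.

*Step 2: reduction to degree zero.*

Let $R$ be the set of distinct vectors $a_t$, and put $d(\gamma)=\sum_{\rho\in R}\gamma(\rho)$ for $\gamma\in\mathfrak t^*$. By Step 1, $d(t)\ge-1$, with equality only if $t$ vanishes on $R\setminus\{a_t\}$.

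The constant term of $[E_\alpha,E_{-\alpha}]=h_\alpha$ reads
$$h_\alpha=\sum_{u\in T_\alpha\cap(-T_{-\alpha})}c_uc_{-u}\,(a_{-u}-a_u). \tag{11}$$
Suppose that $t\in T_\alpha$ has $d(t)=-1$. Since $t(h_\alpha)=2$, the vector $a_t$ is one of the $a_u$ or $a_{-u}$ in (11). If $a_t=a_u$, then $t=u$ by (3), so $t(a_{-u})=1$, contrary to $d(t)=-1$. If $a_t=a_{-u}$, then $u(a_t)=1$, contrary to (3).

Hence $d(t)\ge0$ for all $t$. As $d$ is additive, the parts $E^0_\alpha$ of degree zero still satisfy the relations of $\mathfrak g$, with the same $\mathfrak h$. In particular they are non-zero. Let $T^0_\alpha$ be the set of exponents of $E_\alpha^0$. Each $t\in T_\alpha^0$ takes the value $-1$ on $a_t$, the value $1$ on a single $b_t\in R$, and the value $0$ on the rest of $R$.

*Step 3: a finite dimensional representation.*

On the space with basis $|\rho\rangle$, $\rho\in R$, define
$$M_\alpha=\sum_{t\in T^0_\alpha}c_t\,|b_t\rangle\langle a_t|.$$
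For $t\in T^0_\alpha$ and $s\in T^0_\beta$, put $\eta=\delta_{a_t,b_s}$ and $\eta'=\delta_{a_s,b_t}$. Then
$$[x^ta_t,x^sa_s]=x^{t+s}(\eta\,a_s-\eta' a_t),$$
$$\big[\,|b_t\rangle\langle a_t|\,,\,|b_s\rangle\langle a_s|\,\big]=\eta\,|b_t\rangle\langle a_s|-\eta'\,|b_s\rangle\langle a_t|.$$

Consider the elements $x^\gamma a$ such that $\gamma$ is $-1$ on $a\in R$, is $1$ on some $b\in R$, and vanishes on the rest of $R$. They are linearly independent, so $x^\gamma a\mapsto|b\rangle\langle a|$ defines a linear map on their span. This map sends $E^0_\alpha$ to $M_\alpha$. It sends the first bracket above to the second, unless $\eta=\eta'=1$.

In that exceptional case $t+s$ vanishes on $R$. By (11) it vanishes on $\mathfrak h$, so $\beta=-\alpha$. Consequently
$$[M_\alpha,M_\beta]=N_{\alpha\beta}M_{\alpha+\beta}\qquad(\beta\ne-\alpha). \tag{12}$$

In $[E^0_\alpha,E^0_{-\alpha}]=h_\alpha$, the terms with $\eta+\eta'=1$ are those whose exponents do not vanish on $R$, so they cancel among themselves. Thus $[M_\alpha,M_{-\alpha}]$ is a diagonal matrix $\sum k_\rho|\rho\rangle\langle\rho|$. Replacing every $x^\gamma$ by $1$ in the remaining terms gives $\sum k_\rho\,\rho=h_\alpha$. For $s\in T^0_\beta$ we get $k_{b_s}-k_{a_s}=s(h_\alpha)=\beta(h_\alpha)$, whence
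$$[[M_\alpha,M_{-\alpha}],M_\beta]=\beta(h_\alpha)M_\beta.$$

By Serre's presentation and (12), $e_\alpha\mapsto M_\alpha$ is a non-trivial representation of $\mathfrak g$, in which $\mathfrak h$ is diagonal. By (3), $b_s\ne a_t$ for $s,t\in T^0_\alpha$, so $M_\alpha^2=0$. All non-zero weights of this representation are therefore minuscule. This is assertion 2.

*Step 4: the sign.*

Let $\mathfrak g\not\cong\mathfrak{sl}(N)$. Take adjacent simple roots $\alpha,\beta$ and put $\gamma=\alpha+\beta$. There is no cubic invariant, and the trace form is non-degenerate, so
$$\operatorname{tr}M_{-\gamma}(M_\alpha M_\beta+M_\beta M_\alpha)=0,\qquad\operatorname{tr}M_{-\gamma}(M_\alpha M_\beta-M_\beta M_\alpha)\ne0.$$
Hence both $M_\alpha M_\beta$ and $M_\beta M_\alpha$ are non-zero.

They cannot both be non-zero on the same basis vector. If that vector has weight $\lambda$, the first product requires $\lambda(h_\alpha)=-1-\beta(h_\alpha)\geq0$, and the second requires $\lambda(h_\alpha)=-1$.

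By (3), each matrix $M$ has at most one non-zero entry in each column. Reading (12) in a non-zero column of each product gives
$$c_tc_s=N_{\alpha\beta}\,c_u,\qquad c_{t'}c_{s'}=-N_{\alpha\beta}\,c_{u'},$$
with $t,t'\in T_\alpha$, $s,s'\in T_\beta$ and $u,u'\in T_\gamma$. The positions of the non-zero entries do not depend on $c$, so these indices can be fixed once and for all. The ratio
$$\zeta(c)=\frac{c_t\,c_s\,c_{u'}}{c_{t'}\,c_{s'}\,c_u}$$
equals $-1$, and it is unchanged by the initial rescaling of the $E_\alpha$. ∎

The map $x^\gamma a\mapsto\frac1nx^{n\gamma}a$ is an automorphism of $\mathfrak W$. So the circle $n$ of the system (7) closes exactly when $(\lambda_t^n)$ is admissible. By Lemma 2 this never happens for $G_2,F_4,E_8$.

For the other algebras in (c), it requires $\zeta(\lambda)^n=-1$. Then $\zeta(\lambda)$ has even order $2k$, and $n$ is an odd multiple of $k$. For (9) the circle $1$ closes, so $k=1$. This proves (c).

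#### 4.3.3 Arbitrary differential operators

We now reduce a general local system to Lemma 2, by expanding the relations (4) around $n=0$.

By a *functional* we mean a linear combination of values, at given points, of derivatives of the coefficients of an operator (or of a function, in the Poisson case). Functionals separate the elements of the ambient Lie algebra. The Leibniz rule and the bound on the order give, for each functional $\chi$, finitely many functionals $\varphi_i,\psi_i$ such that
$$\chi([A,B])=\sum_i\varphi_i(A)\psi_i(B) \tag{13}$$
for all $A,B$ in the span of the generators. This is the only use of locality.

An *exponential polynomial* is a function on $\mathbb Z$ given by a finite sum $f(n)=\sum_z z^nP_z(n)$, with $z\in\mathbb C^*$ and polynomials $P_z$. The $P_z$ are determined by $f$. The next lemma follows from the description of local functions by Petukhov and Sierra [10]. A short proof is included.

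**Lemma 3.** *For every functional $\chi$, the sequence $\chi(X_n^t)$ is an exponential polynomial.*

*Proof.* Identify $X_n^t$ with $-z^{n+1}\partial_z$, and view $\chi$ as a linear form on Laurent polynomials. By (13), the bilinear form $\chi(pv'-p'v)$ has finite rank. So its kernel contains two linearly independent elements $p,q$.

Pair $p$ with $qw$, pair $q$ with $pw$, and subtract. This gives $\chi\big((pq'-p'q)w\big)=0$ for all $w$. Since $pq'-p'q\neq0$, the sequence obeys a non-trivial linear recurrence with constant coefficients on all of $\mathbb Z$. ∎

**Lemma 4.** *Suppose that the set $S$ of closed circles of a local system contains a multiple of every positive integer. Then the family $c_t=1$ is admissible.*

*Proof.* For an exponential polynomial $f$, put $\tau f=\sum_zP_z(\xi)\in\mathbb C[\xi]$. The map $\tau$ is a ring homomorphism, it sends $n$ to $\xi$, and $(\tau f)(0)=f(0)$.

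If $f$ vanishes on $S$, then $\tau f=0$. Indeed, by the Skolem–Mahler–Lech theorem [11], the zeros of $f$ consist of a finite set and of some full residue classes modulo an integer $k$. Since $0\notin S$, the hypothesis implies that $S$ contains infinitely many multiples of $k$. So $f$ vanishes on $k\mathbb Z$. This gives $\sum_{z^k=w}P_z=0$ for every $w$, and hence $\tau f=0$.

For arbitrary $t,s$, the first relation in (2) gives
$$[X_n^t,X_n^s]=[X_n^t-a_t,X_n^s-a_s]+n\,s(a_t)X_n^s-n\,t(a_s)X_n^t.$$
Apply a functional $\chi$. By (13) and Lemma 3, the first term on the right becomes a sum of products of two exponential polynomials, both vanishing at $n=0$. Therefore
$$\tau\chi([X_n^t,X_n^s])\equiv\xi\,\chi\big(s(a_t)a_s-t(a_s)a_t\big)\pmod{\xi^2}. \tag{14}$$

Fix roots $\alpha,\beta$. For $\gamma\in\mathfrak t^*$, define
$$B_n^\gamma=\sum[X_n^t,X_n^s],\qquad b^\gamma=\sum\big(s(a_t)a_s-t(a_s)a_t\big),$$
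where both sums run over $t\in T_\alpha$, $s\in T_\beta$ with $t+s=\gamma$. Define also
$$Y_n^\gamma=\begin{cases}X_n^\gamma&\text{if }\alpha+\beta\in\Phi\text{ and }\gamma\in T_{\alpha+\beta},\\ h_\alpha&\text{if }\beta=-\alpha\text{ and }\gamma=0,\\ 0&\text{otherwise.}\end{cases}$$
Separating the $\mathfrak t$-weights in (4) gives $B_n^\gamma=\kappa_nY_n^\gamma$ for $n\in S$, with $\kappa_n$ independent of $\gamma$.

If $\alpha+\beta\notin\Phi\cup\{0\}$, then (14) gives $b^\gamma=0$ at once. Otherwise choose $\gamma_0$ and $\chi_0$ with $\chi_0(Y_0^{\gamma_0})=1$. For every $\chi$ and $\gamma$, the exponential polynomial
$$\chi(B_n^\gamma)\,\chi_0(Y_n^{\gamma_0})-\chi_0(B_n^{\gamma_0})\,\chi(Y_n^\gamma)$$
vanishes on $S$. Apply $\tau$ and take the coefficient of $\xi$. By (14), we obtain $b^\gamma=\kappa Y_0^\gamma$ with $\kappa=\chi_0(b^{\gamma_0})$.

For $c_t=1$ we have $[E_\alpha,E_\beta]=\sum_\gamma x^\gamma b^\gamma$. This is therefore a multiple of $E_{\alpha+\beta}$, or of $h_\alpha$ when $\beta=-\alpha$.

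In the last case the multiple is non-zero. Indeed $B_n^0\ne0$ for $n\in S$, so some $u\in T_\alpha$ has $-u\in T_{-\alpha}$. Then $u(b^0)=2$ by (3). ∎

Part (b) now follows. For $\mathfrak{sl}(N)$, the system (5) closes all circles. For any other $\mathfrak g$, the family $c_t=1$ has $\zeta(c)=1$, so it is not admissible. By Lemma 4, some positive integer $n_0$ has no multiple in $S$.

Finally, consider a non-zero local realization of (6). It is injective on $\mathfrak h$, because each circle spans a simple algebra containing $\mathfrak h$. So it is a local radial system with all circles closed and $a_\alpha=-\frac12h_\alpha$. By Lemma 4 and assertion 1 of Lemma 2, every $\beta(h_\alpha)$ is even. This fails in rank at least two. In particular, the second Virasoro algebra on each line in [4] cannot be dispensed with by realizing (6) locally instead.

### 4.4 The representations and the $F$-Lie algebra

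Let $f(g)=\langle\mu|g|\mu\rangle\in\mathbb C[G]$ be the highest matrix element of $\mathcal D_\mu$. Then $f(1)=1$ and $U(\mathfrak g)f\cong\mathcal D_\mu$. Identify $\mathfrak g$ with the circle $1$ of $V$.

We first find a commutative algebra $\mathcal O$ on which $V$ acts by derivations, and which contains $\mathbb C[G][f^{-1}]$ in a $\mathfrak g$-equivariant way.

* For (10), take $\mathcal O=\mathbb C(G)$.

* For (9), which includes (5), put $k=\dim\mathcal D_\omega$ and let $V$ act diagonally on $k$ copies of the variables. These are the entries of a $k\times k$ matrix, on which $\mathfrak g$ acts by right multiplication. Choose a complement $\mathfrak m$ of $\mathfrak g$ in $\mathfrak{gl}(k)$. The equivariant map $(z,g)\mapsto(1+z)g$, from $\mathfrak m\times G$ to matrices, has invertible differential at $(0,1)$. So $\mathcal O=\mathbb C(\mathfrak m\times G)$ is a finite extension of the field of rational functions of the $k^2$ variables. Derivations extend uniquely to a finite extension. Hence $V$ acts on $\mathcal O$, with $\mathfrak g$ acting by right translations on $G$.

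* For $V(\mathfrak g)$, take $\mathcal O=U^*$. Order a basis of $V(\mathfrak g)$ so that a basis of $\mathfrak g$ comes last. Let $\pi:U\to U(\mathfrak g)$ fix the ordered monomials in $\mathfrak g$ and kill all the others. It is a surjective map of coalgebras and of right $U(\mathfrak g)$-modules. Its transpose embeds the algebra $U(\mathfrak g)^*$ equivariantly in $\mathcal O$. Taylor expansion at $1$ embeds $\mathbb C[G][f^{-1}]$ in $U(\mathfrak g)^*$.

Let $\mathcal A\subset\mathcal O$ be the unital subalgebra generated by the elements $(uf)/f$, with $u\in U(V)$. It is $V$-stable, since
$$X\Big(\frac{uf}{f}\Big)=\frac{Xuf}{f}-\frac{uf}{f}\cdot\frac{Xf}{f}.$$
Put
$$\hat{\mathcal D}_\mu=f\mathcal A,\qquad\hat{\mathcal D}_{\mu/F}=f^{1/F}\mathcal A,\qquad X(f^{1/F}a)=f^{1/F}\Big(Xa+\frac1F\,\frac{Xf}{f}\,a\Big).$$
As in [2,4], the $F$-fold bracket is multiplication:
$$\{f^{1/F}a_1,\dots,f^{1/F}a_F\}=f\,a_1\cdots a_F.$$
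It is equivariant by the Leibniz rule, and surjective because $1\in\mathcal A$. By construction $\mathcal D_\mu\subset\hat{\mathcal D}_\mu$.

It remains to check that the highest weight module $U(\mathfrak g)f^{1/F}$ is irreducible. This is the usual Borel–Weil argument. Its elements are germs of functions at $1\in G$ which satisfy $\varphi(bg)=\mu(b)^{1/F}\varphi(g)$, for $b$ near $1$ in the lower Borel subgroup $B_-$. If all $e_\alpha$ with $\alpha>0$ kill $\varphi$, then $\varphi$ is also right invariant under the upper unipotent subgroup $N_+$. Since $B_-N_+$ is open, $\varphi$ is a multiple of $f^{1/F}$. Every non-zero submodule contains such a vector, so $U(\mathfrak g)f^{1/F}\cong\mathcal D_{\mu/F}$.

This proves (e). By Section 2,
$$\big(V\ltimes\hat{\mathcal D}_\mu\big)\oplus\hat{\mathcal D}_{\mu/F}$$
is an $F$-Lie algebra for every simple $\mathfrak g$, every dominant integral $\mu$ and every $F$.

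## 5. Conclusion

The extension of FSUSY with full radial and concentric symmetry exists for every simple Lie algebra and every finite dimensional irreducible representation. What is special to $\mathfrak{sl}(N)$ is its local realization in finitely many variables. For the other algebras, the absence of a cubic invariant forces a sign which prevents all the circles from closing together. When a minuscule representation exists, this sign is compatible with the odd circles, and (9) realizes them.

Two questions are not settled here. Operators whose order grows with $n$ are not covered by (b). For $G_2$, $F_4$ and $E_8$, I do not know whether a local system which is not monomial can close any circles beyond the pair $\pm1$ obtained in (10).
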